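\documentclass[aps,prd,onecolumn,eqsecnum,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}}
\begin{document}

\title{Fisher zeros and the kind of the Bose--Einstein transition
in a power-law trap of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical partition function of $N$ ideal bosons on the exact
levels of the potential $r^\gamma$ in $D$ dimensions is evaluated at
complex temperatures near the condensation point, for every
$\alpha=D/2+D/\gamma>1$. This gives the growth with $N$ of all
derivatives of the free energy, and the location of its singularities,
the Fisher zeros. It is proved that for $\alpha>3/2$, which includes
photons in a cavity, the zeros accumulate on one pair of explicit
curves with an explicit density, whereas for $\alpha<3/2$ they leave
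the critical region along infinitely many directions.
\end{abstract}

\maketitle

\section{Introduction}

The ideal Bose gas in the $D$-dimensional potential
$U(r)=U_0(r/a)^\gamma$, with $U_0,\gamma>0$, undergoes Bose--Einstein
condensation (BEC) if
\begin{equation}
\alpha=\frac D2+\frac D\gamma>1 .
\end{equation}
Kozhevnikov \cite{Kozh} found the kind of this transition from the
semi-classical density of states in the grand canonical ensemble. It is
the second for $\alpha>2$, the $(k+1)$-th for $\alpha=1+1/k$ with
$k\ge2$, and the third for $\alpha=2$. The last case describes photons
in a cavity \cite{Kla}, whose heat capacity has since been measured
\cite{Damm}. The ranges $\alpha>2$, $\alpha=2$ and $1<\alpha<2$ are also
the three classes in the recent study of critical exponents \cite{Cam}.
At a fixed particle number $N$ \cite{Ziff}, one knows the scaling
functions of the critical region \cite{Koch,Tar}, the limit laws of the
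condensate \cite{CD}, and its large deviations \cite{DL,Grad}. These
results concern real temperatures.

At finite $N$, the singularities of the free energy are the complex
zeros of the partition function \cite{Fish}. For trapped bosons they
have been computed numerically \cite{Mul,Dijk,Bra}, and they can be
extracted from energy fluctuations \cite{Bra}. M\"ulken \textit{et al.}
\cite{Mul} classified the transition by the exponent of the density of
zeros, and left its limit $N\to\infty$ open for the two- and
three-dimensional oscillators. General relations between the zeros and
the kind of a transition assume that the zeros form a line
\cite{IPZ,JJK}. Such lines were obtained for urn models
\cite{urn1,urn2}, for the pinning model \cite{GG}, and, from the balance
of two saddle points, for the ideal gas with a complex exchange
parameter \cite{xi}.

To our knowledge, the large-$N$ distribution of the Fisher zeros has
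not been derived for the trapped gas. In the present work we study it
for every $\alpha>1$, keeping $N$ fixed and the levels discrete. The
classification of Ref.~\cite{Kozh} is sharpened to a two-sided estimate
of each derivative of the free energy. The line of zeros and its density
are found for $\alpha>3/2$. For $\alpha<3/2$ the assumption of a line is
shown to fail, so that the class $1<\alpha<2$ splits in two.

Section \ref{spec} contains the integral representation of the
partition function and the estimates of its integrand. The
thermodynamic functions are treated in Sec.~\ref{therm}, and the zeros
in Sec.~\ref{zeros}. The results are discussed in Sec.~\ref{disc}. The
Appendices collect the quoted mathematical facts and construct the
integration contours.

\section{Discrete spectrum and the critical temperature of BEC}
\label{spec}

Let $0=\epsilon_0<\epsilon_1\le\epsilon_2\le\dots$ be the levels of a
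spinless particle, counted from the ground level, in units with
$k_B=\epsilon_1=1$. The value $\gamma=\infty$ stands for a ball with a
hard wall. Apart from the simplicity of the ground level, we use only
Weyl's law \cite{Weyl},
\begin{equation}
S(\epsilon)\equiv\#\{j\ge1:\epsilon_j\le\epsilon\}\simeq
\frac A\alpha\,\epsilon^\alpha,\qquad\epsilon\to\infty,
\label{weyl}
\end{equation}
where $A\epsilon^{\alpha-1}$ is the semi-classical density of states
given in \cite{Kozh}. Here $\simeq$ means that the ratio tends to one,
and $\asymp$ will mean that it stays between two positive constants.
The letters $c$ and $C$ denote positive constants independent of $N$ and
of the temperature. Note that $S(\epsilon)=0$ for $\epsilon<1$, and
$S(\epsilon)\asymp\epsilon^\alpha$ for $\epsilon\ge1$.

Sums are converted to integrals by the following rule (cf.~\cite{CD}).
Let $f_\beta$ tend to a continuous $f$ locally uniformly on $(0,\infty)$
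as $\beta\to+0$, with $|f_\beta(\xi)|\le C\xi^{-q}e^{-\xi/2}$ and
$q<\alpha$. Then
\begin{equation}
\beta^\alpha\sum_{j\ge1}f_\beta(\beta\epsilon_j)\to
A\int_0^\infty f(\xi)\,\xi^{\alpha-1}d\xi .
\label{rule}
\end{equation}
On compact intervals this is Eq.~(\ref{weyl}). Small and large $\xi$
contribute uniformly little, as is seen by applying
$S(\epsilon)\le C\epsilon^\alpha$ on dyadic intervals.

The critical temperature $T_c=1/\beta_c$ is defined by the exact
equation $N_c(\beta_c)=N$, where
$N_c(\beta)=\sum_{j\ge1}(e^{\beta\epsilon_j}-1)^{-1}$. By
Eq.~(\ref{rule}), $N\simeq A\Gamma(\alpha)\zeta(\alpha)T_c^\alpha$, so
$T_c$ is asymptotic to the semi-classical value. For complex $\beta=1/T$
near $\beta_c$ we put
\begin{equation}
b=\frac{\beta}{\beta_c},\qquad t=1-b^\alpha,\qquad
\xi_j=\beta_c\epsilon_j,\qquad \Delta=N_c(\beta)-N .
\end{equation}
Thus $t>0$ above the transition. The functions $N_c/N$ converge to
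$b^{-\alpha}$ uniformly in a disc about $b=1$, and so do their
derivatives. Since $\Delta=0$ at $t=0$, it follows that
$\Delta\simeq Nt$ when $N\to\infty$ and $t\to0$, at any relative rate.

The partition function $Z_N$ is the coefficient of $e^{-Nw}$ in
$\prod_{j\ge0}(1-e^{-\beta\epsilon_j-w})^{-1}$. Keeping the ground-state
factor apart, as in \cite{HK}, one gets $Z_N=Z_\infty P_N$, where
$Z_\infty=\prod_{j\ge1}(1-e^{-\beta\epsilon_j})^{-1}$ and
\begin{align}
P_N(t)&=\frac1{2\pi i}\int_{-i\pi}^{i\pi}
\frac{e^{H(w)-\Delta w}}{1-e^{-w}}\,dw,\label{P}\\
H(w)&=\sum_{j\ge1}\left[\ln\frac{1-e^{-b\xi_j}}{1-e^{-b\xi_j-w}}
+\frac{w}{e^{b\xi_j}-1}\right].
\end{align}
The path follows the imaginary axis and passes to the right of the
origin. The factor $Z_\infty$ has no zeros, and $N^{-1}\ln Z_\infty$ is
holomorphic and bounded in a fixed disc about $t=0$, by
Eq.~(\ref{rule}). The transition is therefore contained in $P_N$. At
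real temperature, $P_N$ is the probability that the excited levels, at
zero chemical potential, hold at most $N$ particles \cite{Koch,CD}. It
decreases with $T$.

To treat all $\alpha$ together, we set
\begin{equation}
\kappa=\min(\alpha,2),\qquad\rho=\frac{\kappa}{\kappa-1},\qquad
p=\min(\alpha,3/2),
\end{equation}
and define a constant $B$, a function $V$, and two scales $\delta_N$
and $\ell$:
\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
 &B&V(y)&\delta_N&\ell(\tau)\\ \hline
\alpha>2&\zeta(\alpha-1)/\zeta(\alpha)&1&\sqrt{B/N}&\tau/B\\
1<\alpha<2&\ \Gamma(2-\alpha)/[(\alpha-1)\zeta(\alpha)]\ &y^{\alpha-2}
 &T_c/N&(\tau/B)^{1/(\alpha-1)}\\
\alpha=2&6/\pi^2&\ \ln(e+1/y)\ &\ \sqrt{3\ln N/(\pi^2N)}\
 &\tau/[B\ln(1/\tau)]
\end{array}
\label{table}
\end{equation}
The function $V$ does not increase, and
\begin{equation}
V(\lambda y+\beta_c)\ge c\lambda^{p-2}V(y+\beta_c),\qquad\lambda\ge1 .
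\label{Vreg}
\end{equation}

Three properties of $H$ are needed. Fix $\eta>0$, let $w$ lie in the
sector $|w|\le\pi$, $|\arg w|\le\pi-\eta$, and let $|b-1|$ be small
enough. Then $|b\xi+w|\ge c(\xi+|w|)$ for $\xi>0$, and $b\xi+w$ stays
away from the nonzero multiples of $2\pi i$. One has $H(0)=H'(0)=0$ and
\begin{equation}
H''(w)=\sum_{j\ge1}\frac1{4\sinh^2[(b\xi_j+w)/2]}
=\sum_{\xi_j\le1}\frac1{(b\xi_j+w)^2}+O(N)
=2b\int_{\beta_c}^1\frac{S(\xi/\beta_c)\,d\xi}{(b\xi+w)^3}+O(N).
\label{H2}
\end{equation}
The same integration by parts, with $S(\xi/\beta_c)\asymp N\xi^\alpha$,
gives
\begin{equation}
\sum_{\xi_j\le1}(\xi_j+y)^{-2}\asymp NV(y+\beta_c),\qquad0\le y\le\pi .
\label{two}
\end{equation}
The first property follows from Eqs.~(\ref{Vreg})--(\ref{two}):
\begin{equation}
|H''(w)|\le CNV(|w|+\beta_c),\qquad|H(w)|\le CN|w|^2V(|w|+\beta_c).
\label{upper}
\end{equation}

The second is the decay along the imaginary axis,
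\begin{equation}
\re H(iy)\le-cNy^2V(|y|+\beta_c),\qquad|y|\le\pi .
\label{tail}
\end{equation}
At $b=1$ it follows from Eq.~(\ref{two}), because
$$
\re H(iy)=-\frac12\sum_{j\ge1}
\ln\left[1+\frac{\sin^2(y/2)}{\sinh^2(\xi_j/2)}\right]
\le-c\sum_{\xi_j\le1}\frac{y^2}{(\xi_j+|y|)^2}.
$$
By Eq.~(\ref{upper}) and Cauchy's inequality in the variable $b$, moving
$b$ away from 1 changes $H(iy)$ by at most $C|b-1|Ny^2V(|y|+\beta_c)$.
Hence Eq.~(\ref{tail}) holds in a fixed disc about $b=1$.

The third is the behavior at $N\to\infty$, $b\to1$, $w\to0$. For
$\alpha\ge2$,
\begin{equation}
H''(w)\simeq BNV(|w|+\beta_c).
\label{gauss}
\end{equation}
If $\alpha>2$, this is the rule (\ref{rule}) with $q=2$. If $\alpha=2$,
split the last integral in Eq.~(\ref{H2}) at
$\xi=\lambda(|w|+\beta_c)$. The lower part is $O(N)$ at fixed $\lambda$.
In the upper part the integrand, with its factor $2b$, equals
$N/[\zeta(2)\xi]$ up to a relative error which is arbitrarily small for
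large $\lambda$. This proves Eq.~(\ref{gauss}).

For $\alpha<2$, the terms $(b\xi_j+w)^{-2}$ with $\xi_j>1$ add up to
$O(N)$. Therefore
\begin{equation}
H''(w)=\beta^{-2}L''(w/\beta)+O(N),\qquad
L(s)=\sum_{j\ge1}\left[\frac s{\epsilon_j}
-\ln\left(1+\frac s{\epsilon_j}\right)\right].
\label{L}
\end{equation}
Inserting Eq.~(\ref{weyl}) in
$L''(s)=2\int_0^\infty S(\epsilon)(\epsilon+s)^{-3}d\epsilon$, one finds,
uniformly for $s\to\infty$ with $|\arg s|\le\pi-\eta$,
\begin{equation}
L''(s)\simeq(\alpha-1)Ks^{\alpha-2},\qquad
L(s)\simeq\frac K\alpha s^\alpha,\qquad
K=AB\,\Gamma(\alpha)\zeta(\alpha)\simeq BN\beta_c^\alpha .
\label{Las}
\end{equation}

\section{Thermodynamic functions near the BEC temperature at finite $N$}
\label{therm}

Consider first the critical region $t=\delta_Nx$, with $x$ complex and
bounded. Substitute $w=s/(N\delta_N)$ in Eq.~(\ref{P}). Then
$\Delta w\to xs$. The function $H$ tends to $s^2/2$ for $\alpha\ge2$, by
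Eq.~(\ref{gauss}), and to $L(s)$ for $\alpha<2$, by Eq.~(\ref{L}). On the
imaginary axis with $|s|\ge1$, the integrand is bounded by
$C\exp(C|s|-c|s|^p)$, by Eqs.~(\ref{Vreg}) and (\ref{tail}). Dominated
convergence gives, \textit{locally uniformly in the complex $x$ plane},
\begin{equation}
P_N(\delta_Nx)\to F(x)=
\begin{cases}
\frac12\operatorname{erfc}(x/\sqrt2),&\alpha\ge2,\\[1ex]
\displaystyle\frac1{2\pi i}\int_{-i\infty}^{i\infty}
e^{L(s)-xs}\,\frac{ds}s,&1<\alpha<2 .
\end{cases}
\label{F}
\end{equation}
The function $F$ is entire. At real $x$ it expresses the known limit law
of the number of excited particles \cite{Koch,Tar,CD}.

Next, let us leave the critical region. Take any sequence with
\begin{equation}
N\to\infty,\qquad t\to0,\qquad|t|/\delta_N\to\infty,\qquad
\arg t\to\theta\in[0,\pi].
\label{seq}
\end{equation}
The lower half-plane is obtained by complex conjugation. Put
$\ell=\ell(|t|)$ and $n=n(|t|)$, where $n(\tau)=N\tau\ell(\tau)$. The
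definitions (\ref{table}) show that $n(\delta_N)\asymp1$, $n\to\infty$,
and $B\ell V(\ell+\beta_c)\simeq|t|$. For $\alpha<2$ they also give
$\ell/\beta_c\to\infty$.

With $w=\ell\sigma$, the exponent in Eq.~(\ref{P}) becomes
$n\Psi_N(\sigma)$, where
$$
\Psi_N(0)=0,\qquad\Psi_N'(0)=-\frac{\Delta}{N|t|}\to-e^{i\theta},\qquad
\Psi_N''(\sigma)=\frac{\ell H''(\ell\sigma)}{N|t|}
\to(\kappa-1)\sigma^{\kappa-2}.
$$
The last limit follows from Eqs.~(\ref{gauss})--(\ref{Las}). By
Eqs.~(\ref{Vreg}) and (\ref{upper}), $|\Psi_N''|$ is bounded by
$C\max(1,|\sigma|^{p-2})$, which is integrable at the origin. Hence
$\Psi_N'\to\psi'$ uniformly on bounded parts of the sector, vertex
included, where
\begin{equation}
\psi(\sigma)=\frac{\sigma^\kappa}\kappa-e^{i\theta}\sigma .
\label{psi}
\end{equation}
On the imaginary axis with $|\sigma|\ge1$, Eq.~(\ref{tail}) gives
$\re\Psi_N\le2|\sigma|-c|\sigma|^p$. For a large fixed $M$, the part
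$|\sigma|\ge M$ of the path thus contributes $O(e^{-n})$.

The saddle point of $\psi$ is $\sigma_*=e^{i\theta/(\kappa-1)}$, with
$\psi(\sigma_*)=-e^{i\rho\theta}/\rho$. As $\rho\ge2$, the term
$O(e^{-n})$ is negligible. The remaining integral is evaluated in
Appendix~\ref{cont}. In terms of the angles
\begin{equation}
\theta_-=\min\left\{\pi(\kappa-1),\frac{3\pi}{2\rho}\right\},\qquad
\theta_+=\max\left\{\frac\pi2,\frac{3\pi}{2\rho}\right\},
\end{equation}
the result is
\begin{equation}
P_N(t)=
\begin{cases}
\exp\{-n\,[e^{i\rho\theta}/\rho+o(1)]\},&0\le\theta<\theta_-,\\
1+o(1),&\theta_+<\theta\le\pi .
\end{cases}
\label{sectors}
\end{equation}
The sequence (\ref{seq}) was arbitrary. So, in closed subsectors, the
errors are uniformly small for $R\delta_N\le|t|\le t_0$, provided that
$R$ and $N$ are large and $t_0$ is small. Letting $N\to\infty$ at fixed
$x$, one also obtains $F(x)\to1$ as $x\to\infty$ in closed subsectors of
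$|\arg x|>\theta_+$, and $F(+\infty)=0$.

We can now estimate the derivatives of the free energy. For a small
fixed $t_1>0$ and $k\ge1$, let
$$
{\cal M}_k=\frac1N\max_{-t_1\le t\le t_1}
\left|\frac{\partial^k\ln Z_N}{\partial t^k}\right| .
$$
The factor $Z_\infty$ contributes $O(1)$. On the real axis $F$ is
nonnegative and nonincreasing, like $P_N$. It is entire and not
identically zero, so it is positive there. By Eq.~(\ref{F}),
\begin{equation}
\delta_N^k\,\partial_t^k\ln P_N\to(\ln F)^{(k)}(x)
\label{der}
\end{equation}
uniformly for bounded real $x$. The limit does not vanish identically,
since $F(-\infty)=1$ and $F(+\infty)=0$ prevent $\ln F$ from being a
polynomial.

For real $t$ with $2R\delta_N\le|t|\le t_1$, Eq.~(\ref{sectors}) shows
that $\ln|P_N|$ is harmonic and bounded by $Cn(|t|)$ in a disc of radius
$c|t|$ about $t$. Therefore $|\partial_t^k\ln P_N|\le Cn(|t|)/|t|^k$.
This is $O(N)$ if $k\le\rho$, and $O(\delta_N^{-k})$ if $k>\rho$.
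Combining the two regions, we conclude that \textit{${\cal M}_k$ is
bounded in $N$ for $k\le\rho$, while for $k>\rho$}
\begin{equation}
{\cal M}_k\asymp\frac1{N\delta_N^k}\asymp
\begin{cases}
N^{k/2-1},&\alpha>2,\\
N^{k(\alpha-1)/\alpha-1},&1<\alpha<2,\\
N^{k/2-1}(\ln N)^{-k/2},&\alpha=2 .
\end{cases}
\label{Mk}
\end{equation}

\section{Zeros of the partition function near the BEC temperature}
\label{zeros}

By Eq.~(\ref{F}) and Hurwitz's theorem, \textit{the zeros of $Z_N$
nearest to $T_c$ are $t=\delta_N[x_m+o(1)]$, where $x_m$ are the zeros
of $F$}. For $\alpha\ge2$ the tabulated zeros of erfc \cite{DLMF} give
the first pair as $x\approx-1.916\pm2.816\,i$.

Equation (\ref{sectors}) controls the more distant zeros. \textit{For
each $\eta>0$ there are $R$ and $t_0$ such that, for large $N$, every
zero with $R\delta_N\le|t|\le t_0$ satisfies}
\begin{equation}
\theta_--\eta<|\arg t|<\theta_++\eta .
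\label{wedge}
\end{equation}
The angles $\theta_\pm$ coincide if and only if $\alpha\ge3/2$, so the
two sides of this value require separate treatment.

Let first $\alpha\ge3/2$. The common value of $\theta_\pm$, measured
from the high-temperature side, is
\begin{equation}
\theta_c=\frac{3\pi}{2\rho}=
\begin{cases}
3\pi/4,&\alpha\ge2,\\
3\pi(\alpha-1)/(2\alpha),&3/2\le\alpha<2 .
\end{cases}
\label{angle}
\end{equation}
Denote by ${\cal N}(\tau)$ the number of zeros with $|t|\le\tau$ and
$\im t>0$, and let $N\to\infty$, $\tau\to0$, $\tau/\delta_N\to\infty$.
The subharmonic functions $n(\tau)^{-1}\ln|P_N(\tau z)|$ are locally
uniformly bounded above. To see this, indent the path in Eq.~(\ref{P})
with the radius $\ell(\tau)$ and use Eqs.~(\ref{upper}) and
(\ref{tail}). By Eq.~(\ref{sectors}), they tend to $-\re z^\rho/\rho$
for $|\arg z|<\theta_c$, and to zero for $|\arg z|>\theta_c$. The normal
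derivative of this limit jumps by $|z|^{\rho-1}$ across each of the two
rays. According to Appendix~\ref{facts},
\begin{equation}
{\cal N}(\tau)\simeq\frac{n(\tau)}{2\pi\rho}=N\times
\begin{cases}
\zeta(\alpha)\tau^2/[4\pi\zeta(\alpha-1)],&\alpha>2,\\
B^{1-\rho}\tau^\rho/(2\pi\rho),&3/2\le\alpha<2,\\
\pi\tau^2/[24\ln(1/\tau)],&\alpha=2 .
\end{cases}
\label{count}
\end{equation}

For $\alpha>3/2$ the line of zeros can be found exactly at a finite
distance from $T_c$. Let $N\to\infty$, with $t$ tending to a small
nonzero value. Apply the rule (\ref{rule}) with $q=1$ to
$H'(w)-\Delta=N-\sum_{j\ge1}(e^{b\xi_j+w}-1)^{-1}$. It shows that
$[H(w)-\Delta w]/N$ converges, with its first derivative and uniformly
in the sector, to
\begin{equation}
\Phi(w)=w+\frac{\Li_{\alpha+1}(e^{-w})-\zeta(\alpha+1)}
{(1-t)\zeta(\alpha)} .
\end{equation}
The limiting integral is identified by the power series for $\re w>0$,
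and elsewhere by analytic continuation.

By Eq.~(\ref{Lismall}), $\Phi'(\ell\sigma)/|t|$ is uniformly close to
$\psi'(\sigma)$ for $|\sigma|\le M$ if $t$ is small. The estimate of the
part $|\sigma|\ge M$ is unchanged. Each contour of Appendix~\ref{cont}
therefore serves for all small $t$ in an interval of directions, and
finitely many such intervals cover $[0,\pi]$.

The saddle point $w_*(t)\simeq\ell\sigma_*$ is simple, hence holomorphic
in $t$. Together with the critical value $g(t)=\Phi(w_*)$, it is given
by
\begin{equation}
\left(\frac{T_c}T\right)^\alpha
=\frac{\Li_\alpha(e^{-w_*})}{\zeta(\alpha)},\qquad
g=w_*+\frac{\Li_{\alpha+1}(e^{-w_*})-\zeta(\alpha+1)}
{\Li_\alpha(e^{-w_*})} .
\label{g}
\end{equation}
Thus $-Tw_*$ is the analytic continuation of the chemical potential of
Ref.~\cite{Kozh}. For some small $\eta$ and $t_0$ we obtain, locally
uniformly in $0<|t|<t_0$,
\begin{equation}
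P_N(t)=
\begin{cases}
e^{N[g+o(1)]},&0\le\arg t\le\theta_c-\eta,\\
1+o(1)+e^{N[g+o(1)]},&|\arg t-\theta_c|\le\eta,\\
1+o(1),&\theta_c+\eta\le\arg t\le\pi .
\end{cases}
\label{macro}
\end{equation}

At small $t$ one has $g\simeq-|t|\ell e^{i\rho\arg t}/\rho$. Since
$g'=(g-w_*)/(1-t)$, it follows that $tg'/g\to\rho$. So $\arg(-g)$
increases strictly with $\arg t$, and the equation
\begin{equation}
\arg[-g(t)]=3\pi/2
\label{curve}
\end{equation}
defines one curve, which leaves $t=0$ at the angle $\theta_c$. The
argument is continued from its zero value at $t>0$.

By Eq.~(\ref{macro}), $N^{-1}\ln|P_N|$ tends to $\re g$ on the
high-temperature side of this curve, and to zero on the other side. It
is uniformly bounded above, as is seen by moving the path in
Eq.~(\ref{P}) to $\re w=1$. Appendix~\ref{facts} now gives the following
result. \textit{For $\alpha>3/2$, the zeros in a fixed disc $|t|<t_0$
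accumulate exactly on the curve (\ref{curve}) and its mirror image.
Their number per particle and per unit length of the curve tends to
$|g'(t)|/(2\pi)$.}

At $\alpha=2$, the expansion (\ref{Li2}) turns Eq.~(\ref{g}) into
$$
t=\frac{w_*(1-\ln w_*)}{\zeta(2)}\,[1+O(|t|)],\qquad
-g=\frac{\zeta(2)t^2}2\,\frac{\frac12-\ln w_*}{(1-\ln w_*)^2}\,
[1+O(|t|)] .
$$
On the curve, $\arg w_*\to3\pi/4$ and $\ln|w_*|\simeq\ln|t|$. Hence its
direction and the density of zeros behave at $t\to0$ as
\begin{equation}
\arg t=\frac{3\pi}4-\frac{3\pi+o(1)}{8\ln(1/|t|)},\qquad
\frac{|g'(t)|}{2\pi}\simeq\frac{\pi|t|}{12\ln(1/|t|)} .
\label{photon}
\end{equation}

We now turn to $1<\alpha<3/2$, where $\theta_-=\pi(\alpha-1)$ and
$\theta_+=\pi/2$. At $\theta=\theta_-$ the saddle point reaches the
negative axis, which carries the poles due to the excited levels. This
happens while its contribution is still exponentially large, so a
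different argument is needed.

Let $R\to\infty$, and redefine $n=R\Lambda\propto R^\rho$, where
$\Lambda=(R/K)^{1/(\alpha-1)}$. Then
\begin{equation}
F(Rz)=\frac1{2\pi i}\int e^{L(\Lambda\sigma)-nz\sigma}\,
\frac{d\sigma}\sigma,\qquad
L(\Lambda\sigma)\simeq\frac{n\sigma^\alpha}\alpha .
\label{FR}
\end{equation}
We shall bound $v_R(z)=n^{-1}\ln|F(Rz)|$ from above and from below near
the imaginary axis.

Because $1<\alpha<3/2$, one has $\cos\alpha\varphi\le-c$ on the whole
range $\pi/2\le|\varphi|\le\pi$. The path can therefore be folded onto
the rays $\arg\sigma=\pm(\pi-\eta')$, joined by the arc
$|\sigma|=\eta'$, for any small $\eta'$. It follows that the $v_R$ are
locally uniformly bounded above, and that $\limsup v_R$ is at most the
maximum of $\re(\sigma^\alpha/\alpha-z\sigma)$ on this path. We also
know that $v_R\to0$ for $\re z<0$. Thus every sequence $R\to\infty$ has
a subsequence along which $v_R$ tends to a subharmonic function $v$
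(Appendix~\ref{facts}). Letting $\eta'\to0$, one gets
\begin{equation}
v(z)=0\quad(\re z<0),\qquad
v(z)\le\max_{\lambda\ge0}\left(\lambda\re z
-\frac{|\cos\pi\alpha|}\alpha\lambda^\alpha\right)=C(\re z)^\rho
\quad(\re z\ge0).
\label{vup}
\end{equation}

For the lower bound we isolate one pole by annihilating the others, a
classical device in the theory of Dirichlet series \cite{Mand}. Put
$e_j=\epsilon_j/\Lambda$ and $J=S(3\Lambda)\asymp n$. By
Eq.~(\ref{weyl}) there is an index $l$, depending on $R$, with
$e_l\to1$. Define
$$
Q(\sigma)=\sigma\prod_{1\le j\le J,\ j\ne l}(\sigma+e_j),\qquad
\Omega(\sigma)=e^{L(\Lambda\sigma)}\prod_{j=1}^J(\sigma+e_j)
=\prod_{j=1}^Je_je^{\sigma/e_j}\prod_{j>J}
\frac{e^{\sigma/e_j}}{1+\sigma/e_j} .
$$
The sums $\sum_{j\le J}|\ln e_j|$, $\sum_{j\le J}e_j^{-1}$ and
$\sum_{j>J}e_j^{-2}$ are $O(n)$, since $1<\alpha<2$. Together with
Eq.~(\ref{FR}), this gives
\begin{equation}
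e^{-Cn}\le|\Omega|\le e^{Cn}\quad\text{for }|\sigma|\le2,\qquad
|\Omega|\le e^{n(C|\sigma|-c|\sigma|^\alpha)}\quad
\text{on the rays, for }|\sigma|\ge2 .
\label{Om}
\end{equation}
The constants do not depend on $\eta'$, although the required size of
$R$ does. No assumption is made on the spacing or the degeneracy of the
levels.

Differentiating under the integral and moving the path across the pole
at $-e_l$, we find
\begin{equation}
G(z)\equiv Q\!\left(-\frac1n\frac d{dz}\right)F(Rz)
=\Omega(-e_l)e^{ne_lz}
+\frac1{2\pi i}\int_{\cal C}
\frac{\Omega(\sigma)e^{-nz\sigma}}{\sigma+e_l}\,d\sigma .
\label{G}
\end{equation}
Here ${\cal C}$ consists of the parts $|\sigma|\ge2$ of the two rays and
the short arc $|\sigma|=2$ through $\sigma=-2$. The polynomial $Q$ has
degree $J$ and nonnegative coefficients. Cauchy's inequalities, with
$k!\le J^k$ for $k\le J$, give
\begin{equation}
|G(z)|\le Q(J/n)\max_{|z'-z|\le1}|F(Rz')|
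\le e^{Cn}\max_{|z'-z|\le1}|F(Rz')| .
\label{GF}
\end{equation}

The integral in Eq.~(\ref{G}) is removed by averaging. Let $y$ be the
sum of $J$ independent variables, each uniform on $[-h/n,h/n]$, so that
$|y|\le hJ/n\le Y$ with $Y=Ch$. Average $e^{-ine_ly}G(z+iy)$ over $y$, at
the point $z=X+iy_0$ with $X>1$. The first term of Eq.~(\ref{G}) is
unchanged. The integrand of the second acquires a factor of modulus
$$
\left|\frac{\sin[h(\sigma+e_l)]}{h(\sigma+e_l)}\right|^J
\le\left(\frac2h\right)^Je^{nY\eta'|\sigma|},
$$
because $|\sigma+e_l|\ge1/2$ and $|\im\sigma|\le\eta'|\sigma|$ on
${\cal C}$. If $\eta'(Y+|y_0|)\le1$, Eq.~(\ref{Om}) bounds the averaged
integral by $(2/h)^Je^{C_Xn}$, where $C_X$ depends on $X$ but not on
$h$, $y_0$ or $\eta'$. The first term has modulus at least
$e^{n(X/2-C)}$.

The parameters are chosen in the following order. First $X$ is taken
large compared with the constants in Eqs.~(\ref{Om}) and (\ref{GF}).
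Then $h$ is taken so large that $(2/h)^Je^{C_Xn}\le1$, which fixes $Y$.
Finally $\eta'$ is adjusted to the given $y_0$. Equation (\ref{GF}) then
yields, for every real $y_0$ and all large $R$,
\begin{equation}
\max\{v_R(z):|\re z-X|\le1,\ |\im z-y_0|\le Y+1\}\ge1 .
\label{vlow}
\end{equation}
The same holds for $v$, by Appendix~\ref{facts}. The essential point is
that $X$ and $Y$ do not depend on $y_0$.

Fix $\eta>0$, and take $y_0$ and $R_0$ so large that the rectangle in
Eq.~(\ref{vlow}) lies in
$$
{\cal O}=\{z:\ \pi/2-\eta<\arg z<\pi/2,\ 0<|z|<R_0\}.
$$
Suppose that $v$ is harmonic in ${\cal O}$. On the imaginary axis $v=0$,
by Eq.~(\ref{vup}) and upper semicontinuity. The mean of $v$ over a
circle of radius $2d$ centered on the axis is $O(d^\rho)$. By Jensen's
formula, the measure $\nabla^2v$ gives the mass $O(d^\rho)$ to the
concentric disc of radius $d$. A bounded segment is covered by $O(1/d)$
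such discs, and $\rho>1$, so the axis carries no mass. Then $v$ is
harmonic for $\pi/2-\eta<\arg z<\pi$, $0<|z|<R_0$. It vanishes on an open
part of this domain, hence in all of it, which contradicts
Eq.~(\ref{vlow}).

So every limit $v$ has positive mass in ${\cal O}$, and the number of
zeros of $F(Rz)$ in ${\cal O}$ cannot be $o(n)$ along any sequence. Their
total number in a fixed disc is $O(n)$, again by Jensen's formula. With
Hurwitz's theorem, we arrive at the following result. \textit{Let
$1<\alpha<3/2$. For each $\eta>0$ there is $c_\eta>0$ such that, for all
large $R$ and all $N\ge N_0(R)$, the disc $|t|<R\delta_N$ contains at
most $CR^\rho$ zeros of $Z_N$, and at least $c_\eta R^\rho$ of them
satisfy}
\begin{equation}
\frac\pi2-\eta<\arg t<\frac\pi2 .
\label{fan}
\end{equation}
Moreover, each point of the support of $\nabla^2v$ is a limit of zeros
of $F(Rz)$, and this support meets the open sector (\ref{fan}) for every
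$\eta$. \textit{Hence the zeros of $F$ have infinitely many limiting
directions, which accumulate at $\pi/2$.} They are not asymptotic to any
finite set of rays.

\section{Discussion and conclusion}
\label{disc}

Equation (\ref{Mk}) is a form of the Ehrenfest classification which
applies to the quantum gas at finite $N$ and to every $\alpha>1$. At
$\alpha>2$ and at $\alpha=1+1/k$, $k\ge2$, the number $\rho$ equals the
kind of the transition found in \cite{Kozh}. The derivative of this
order stays bounded, and each higher one grows as a known power of $N$.

For the two-dimensional oscillator, Eq.~(\ref{der}) shows that $P_N$
contributes $4\pi^2[(\ln F)''(x)+o(1)]/(3\ln N)$ to the heat capacity per
particle in the critical region. The step thus disappears only
logarithmically, while the largest slope grows as
$N^{1/2}(\ln N)^{-3/2}$. The nearest zeros lie at
$$
\frac T{T_c}-1\approx(-0.53\pm0.78\,i)\sqrt{\frac{\ln N}N},
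\qquad N\to\infty .
$$
The exponent of the density of zeros, left open in \cite{Mul}, equals one
for both the two- and the three-dimensional oscillator with their true
levels. The transition of the third kind differs from that of the second
kind by the logarithm in Eq.~(\ref{photon}).

If both photon polarizations are kept, the denominator in Eq.~(\ref{P})
is squared. The argument leading to Eq.~(\ref{F}) then gives
$P_N/(N\delta_N)\to\int_x^\infty F(x')dx'$, which changes the numbers
$x_m$. The unit terms in Eq.~(\ref{macro}) become $-\Delta[1+o(1)]$. This
does not affect the limit of $N^{-1}\ln|P_N|$, so Eq.~(\ref{photon})
remains valid.

If one assumes a line of zeros, the amplitude relation of
Ref.~\cite{IPZ} requires $\cos\rho\theta=0$. Equation (\ref{angle})
selects the second root, and Eq.~(\ref{fan}) shows that the assumption
fails below $\alpha=3/2$. This happens for $1<\gamma<2$ at $D=1$, and for
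$4<\gamma<\infty$ at $D=2$. The three-dimensional gas in a box lies on
the border, where the zeros approach at a right angle. So does the
two-dimensional quartic trap, which was proposed for photons in
\cite{Cam}.

The exact curve has been obtained only for $\alpha>3/2$ and in a
neighborhood of $T_c$. For $\alpha<3/2$, the confinement (\ref{wedge})
holds up to a fixed distance from $T_c$, but the infinity of directions
is proved with the limit $N\to\infty$ taken first at fixed $t/\delta_N$.
We have not determined whether these directions form a discrete set or
fill an interval. Interactions were not considered.

To summarize, the growth of all derivatives of the free energy and the
nearest Fisher zeros are found for every power-law trap with $\alpha>1$.
The angle and the number of the zeros are found for $\alpha\ge3/2$, and
this range cannot be enlarged, because below it the zeros have no single
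direction.

\appendix
\section{Polylogarithm and subharmonic functions}
\label{facts}

The function $\Li_\alpha(e^{-w})=\sum_{k\ge1}e^{-kw}/k^\alpha$ is
continued to $|w|<2\pi$, $|\arg w|<\pi$ by the expansion \cite{Rob}
\begin{equation}
\Li_\alpha(e^{-w})=\Gamma(1-\alpha)w^{\alpha-1}
+\sum_{k\ge0}\zeta(\alpha-k)\frac{(-w)^k}{k!} .
\end{equation}
At integer $\alpha$, the first term and the term $k=\alpha-1$ are
together replaced by
$(-w)^{\alpha-1}(\sum_{j=1}^{\alpha-1}j^{-1}-\ln w)/(\alpha-1)!$. In
particular,
\begin{equation}
\begin{split}
\Li_2(e^{-w})&=\zeta(2)-w(1-\ln w)+O(w^2),\\
\Li_3(e^{-w})&=\zeta(3)-\zeta(2)w
+\tfrac12w^2\left(\tfrac32-\ln w\right)+O(w^3).
\end{split}
\label{Li2}
\end{equation}
With $\ell=\ell(\tau)$ and $\tau\to0$, one has in all three cases of
Eq.~(\ref{table}), uniformly for bounded $\sigma$,
\begin{equation}
1-\Li_\alpha(e^{-\ell\sigma})/\zeta(\alpha)
=\tau\,[\sigma^{\kappa-1}+o(1)] .
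\label{Lismall}
\end{equation}

We also use Theorem 4.1.9 of Ref.~\cite{Hor}. Let subharmonic functions
$v_m$ in a connected open set be locally uniformly bounded above, and
let them not tend to $-\infty$ locally uniformly. Then a subsequence
converges in $L^1_{\rm loc}$ to a subharmonic function $v$. Along it,
$\limsup v_m=v$ almost everywhere, and
$\limsup\max_Ev_m\le\max_Ev$ for each compact set $E$.

If $v_m=n_m^{-1}\ln|f_m|$ with $f_m$ holomorphic, then
$\nabla^2v_m/(2\pi)$ is the counting measure of the zeros of $f_m$
divided by $n_m$. These measures converge weakly to
$\nabla^2v/(2\pi)$. If $v$ is continuous, and harmonic on both sides of a
curve, the linear density of the limit is the jump of the normal
derivative of $v$ divided by $2\pi$. A point at which $v$ is finite
carries no mass.

\section{Integration contours}
\label{cont}

Consider, for $n\to\infty$, the integral
\begin{equation}
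I=\frac1{2\pi i}\int_{-iM}^{iM}e^{n\Psi_N(\sigma)}\,
\frac{\ell\,d\sigma}{1-e^{-\ell\sigma}},
\end{equation}
where $\ell$ is small and fixed or tends to zero. We assume that
$\Psi_N(0)=0$, and that $\Psi_N'\to\Psi'$ uniformly in a sector
$|\sigma|\le M$, $|\arg\sigma|\le\pi-\eta$ which contains the contours
below. Take first $\Psi=\psi$. Write $\varphi=\arg\sigma$ and
$\chi=\arg\sigma_*=\theta/(\kappa-1)$, so that
$\kappa\chi=\theta+\chi=\rho\theta$. Then
\begin{align}
\re\psi&=\frac{|\sigma|^\kappa}\kappa\cos\kappa\varphi
-|\sigma|\cos(\theta+\varphi),\label{ray}\\
\frac{\partial^2\re\psi}{\partial(\im\sigma)^2}
&=-(\kappa-1)|\sigma|^{\kappa-2}\cos[(2-\kappa)\varphi].\label{vert}
\end{align}
Each contour is followed up to $|\sigma|=M$ and joined to $\pm iM$ by
arcs of this circle. On these arcs $\cos\kappa\varphi\le-c$, so that
$\re\psi<-1$ for large $M$.

(i) Let $0\le\theta<\theta_-$, that is, $\chi<\pi$ and
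$\kappa\chi<3\pi/2$. If $\chi<\pi/2$, take the vertical line through
$\sigma_*$. By Eq.~(\ref{vert}), $\re\psi$ is strictly concave on it. If
$\chi\ge\pi/2$, then $\cos\kappa\chi<0$ and $\re\psi(\sigma_*)>0$. Take
the negative imaginary axis, where $\re\psi<0$, then a small arc to the
right of the origin, and then the ray $\varphi=\chi$. On this ray
$\re\psi=(|\sigma|^\kappa/\kappa-|\sigma|)\cos\kappa\chi$. In both cases
the maximum of $\re\psi$ on the contour is nondegenerate and is attained
only at $\sigma_*$.

By Rouch\'e's theorem, $\Psi_N$ has one critical point near $\sigma_*$.
Translate a short fixed piece of the contour so that it passes through
this point, and reconnect its ends. The second derivative of $\re\Psi_N$
along the piece stays below $-c$. By Laplace's method, the piece gives
the critical value of $e^{n\Psi_N}$ times $n^{-1/2}$ times a factor with
a nonzero limit. The rest is exponentially smaller. Hence
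$I=\exp\{n[\psi(\sigma_*)+o(1)]\}$.

(ii) Let $\theta_+<\theta\le\pi$. Then one can choose $\varphi_1$ with
$$
\frac{3\pi}2-\theta<\varphi_1<\min\left\{\pi,\frac{3\pi}{2\kappa}\right\}.
$$
Come in along the ray $\varphi=-2\pi/3$, pass to the right of the origin
along the arc $|\sigma|=1/n$, and go out along $\varphi=\varphi_1$. Both
terms of Eq.~(\ref{ray}) are negative on the rays. Since
$|\Psi_N-\psi|\le|\sigma|\sup|\Psi_N'-\psi'|$, one has
$\re\Psi_N\le-c|\sigma|$ there. After the substitution $\sigma=u/n$,
dominated convergence gives
$$
I\to\frac1{2\pi i}\int\exp(-e^{i\theta}u)\,\frac{du}u=1 .
$$
The last equality follows by closing the path through
$\varphi_1\le\arg u\le4\pi/3$, where the integrand decays.

(iii) Let $\alpha>3/2$ and $\theta=\theta_c$. Then
$\chi=3\pi/(2\kappa)$ lies between $\pi/2$ and $\pi$, and
$\re\psi(\sigma_*)=0$. Begin as in (ii), but with $\chi<\varphi_1<\pi$.
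Follow the outgoing ray until it meets the vertical line through
$\sigma_*$, and then go up this line. By Eq.~(\ref{vert}), $\re\psi$ is
strictly concave on the vertical part, so it is negative there except at
$\sigma_*$. On the outgoing ray $\cos\kappa\varphi_1>0$, so $\re\psi$ is
convex. It is zero at the origin and negative at the corner, hence at
most $-c|\sigma|$ between them. The arguments of (ii) and (i) apply to
the two parts of the contour, and
$I=1+o(1)+\exp\{n[\psi(\sigma_*)+o(1)]\}$.

The inequalities used in (i)--(iii) are strict, and those near the
origin are linear in $|\sigma|$. They persist for any limit $\Psi$ with
$\sup|\Psi'-\psi'|$ small enough. The three results then hold with
$\psi(\sigma_*)$ replaced by the value of $\Psi$ at its critical point
near $\sigma_*$.

\end{document}
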